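\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Exclusion Process with Slow Boundary: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hydrostatic and hydrodynamic limits of the symmetric simple exclusion process with slow boundary, first established by Baldasso, Menezes, Neumann and Souza. When the reservoirs act at a rate of order $N^{-\theta}$, the density solves the heat equation with Dirichlet, Robin or Neumann conditions according as $\theta<1$, $\theta=1$ or $\theta>1$. We test the configuration against cosines whose phase is tuned to make them exact eigenvectors of the discrete problem. One second-moment inequality for these observables yields both limits, for all $\theta$ at once and uniformly on bounded time intervals. No entropy estimate, replacement lemma, tightness criterion, dual process or correlation estimate is used.
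\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the law of large numbers for the density of the Symmetric Simple Exclusion Process (SSEP) with slow boundary. In this model the contents of neighbouring sites of $\{1,\dots,N-1\}$ are swapped at rate $1$, and the two end sites are refreshed at rate $cN^{-\theta}$ by reservoirs of densities $\alpha$ and $\beta$. Baldasso, Menezes, Neumann and Souza \cite{BMNS} proved that, on the diffusive time scale, the density follows the heat equation $\partial_t\rho=\partial_u^2\rho$ on $[0,1]$ with the boundary conditions
\begin{equation}\label{bc}
\begin{cases}
\rho_t(0)=\alpha,\quad \rho_t(1)=\beta, & \text{if }\theta<1\quad\text{(Dirichlet)},\\
\partial_u\rho_t(0)=c(\rho_t(0)-\alpha),\quad \partial_u\rho_t(1)=c(\beta-\rho_t(1)), & \text{if }\theta=1\quad\text{(Robin)},\\
\partial_u\rho_t(0)=\partial_u\rho_t(1)=0, & \text{if }\theta>1\quad\text{(Neumann)}.
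\end{cases}
\end{equation}
This is the \emph{hydrodynamic limit}. They also found the limiting density under the invariant measure, the \emph{hydrostatic limit}. Our aim is a simpler proof of both theorems.

Several approaches are known. In \cite{BMNS} the hydrodynamic limit comes from the entropy method, through tightness, two replacement lemmas and an energy estimate. The hydrostatic limit comes from a bound on two-point correlations. The notes \cite{G} present this approach and include $\theta<0$. Tsunoda \cite{T} deduces hydrostatics from hydrodynamics without correlations, at the price of a second time scale and a further replacement lemma when $\theta>1$. Xu \cite{X} treats hypercubes by the relative entropy method.

Two works avoid replacement lemmas by using the linearity of the drift. Franceschini, Gon\c calves and Sau \cite{FGS} study the inclusion process with slow boundary. They centre the density at the stationary profile, correct the test functions, and obtain hydrostatics from a system of two dual particles. Dello Schiavo, Portinale and Sau \cite{DPS} treat exclusion and inclusion on Lipschitz domains of dimension at least two. They use duality, mild solutions (an approach going back to Nagy \cite{N}) and convergence of random walk semigroups, and obtain convergence of finite-dimensional distributions.

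The main difficulty lies at the boundary. For a fixed test function, the drift of the empirical measure contains the occupation variables of the two end sites, which the limiting measure does not see. We remove these terms by letting the test function be an exact eigenvector of the discrete Laplacian with killing at the ends. This produces an observable $X$ and a number $\lambda>0$ for which the generator $N^2L_N$ satisfies
\begin{equation*}
N^2L_NX=-\lambda X,\qquad N^2L_NX^2\le-2\lambda X^2+\frac{\lambda}{N}.
\end{equation*}
In the stationary state $\lambda$ cancels, leaving $\EE[X^2]\le 1/(2N)$. This is the hydrostatic limit, even in the Neumann case, where the lowest $\lambda$ tends to zero. Out of the stationary state, Doob's inequality shows that $X(\eta_t)$ stays close to $e^{-\lambda t}X(\eta_0)$. This is the hydrodynamic limit. The eigenvectors are cosines, and one application of the intermediate value theorem both constructs them and proves their convergence in all three regimes.

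The ingredients have clear precedents. Bounding the variance of an eigenfunction in this way is Wilson's method \cite{W} from the theory of mixing times. It was applied to open boundaries in \cite{GNS}, with stretched and shifted trigonometric functions as approximate eigenfunctions, and in \cite{CJM}, with exact eigenvectors of the quadratic form used below. The closest argument we know is that of Lacoin, Simenhaus and Toninelli \cite{LST}, who derive the scaling limit of the SSEP on a segment without reservoirs from Fourier modes and Doob's inequality. The centring is that of \cite{FGS}, and the use of eigenfunctions for uniqueness is standard (see, e.g., \cite{FGN}). Our contribution is to combine these ideas into one argument that gives both theorems of \cite{BMNS} in full, including convergence in path space. Apart from basic martingale and Sobolev space facts, we quote only the classical Sturm--Liouville theorem. Like \cite{FGS,DPS}, and unlike the entropy method, the argument depends on the drift being linear.

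Section~\ref{s2} describes the model and states the theorems. Section~\ref{s3} constructs the observables and proves the hydrostatic limit. Section~\ref{s4} shows that the empirical measure converges to an explicit profile, Section~\ref{s5} shows that this profile is a weak solution, and Section~\ref{s6} proves uniqueness.

\section{Notation and main results}\label{s2}

\subsection{The Model}
Fix $\alpha,\beta\in[0,1]$, $c>0$, $\theta\in\RR$ and $T>0$. This includes the range $\alpha,\beta\in(0,1)$, $\theta\ge0$ of \cite{BMNS}. For $N\ge3$ let $I_N=\{1,\dots,N-1\}$ and $\Omega_N=\{0,1\}^{I_N}$. Given $\eta\in\Omega_N$, swapping the values at $x$ and $x+1$ gives $\eta^{x,x+1}$, and flipping the value at $x$ gives $\eta^x$. For $F:\Omega_N\to\RR$ set
\begin{equation*}
L_NF(\eta)=\sum_{x=1}^{N-2}\big[F(\eta^{x,x+1})-F(\eta)\big]
+\frac{c\,r_\alpha(\eta)}{N^{\theta}}\big[F(\eta^1)-F(\eta)\big]
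+\frac{c\,r_\beta(\eta)}{N^{\theta}}\big[F(\eta^{N-1})-F(\eta)\big],
\end{equation*}
where
\begin{equation*}
r_\alpha(\eta)=\alpha(1-\eta(1))+(1-\alpha)\eta(1),\qquad
r_\beta(\eta)=\beta(1-\eta(N-1))+(1-\beta)\eta(N-1).
\end{equation*}
Let $\eta_t$ be the Markov chain generated by $N^2L_N$. When its initial law is $\mu_N$, we write $\PP_{\mu_N}$ and $\EE_{\mu_N}$ for probability and expectation. The parameters $c$ and $\theta$ enter only through
\begin{equation*}
b_N=cN^{1-\theta}\ \longrightarrow\ b\in\{\infty,c,0\},\qquad
p_N=\frac{b_N}{1+b_N}\ \longrightarrow\ p\in\Big\{1,\frac{c}{1+c},0\Big\},
\end{equation*}
the three values corresponding to $\theta<1$, $\theta=1$ and $\theta>1$.

We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the inner product and norm of $L^2=L^2[0,1]$. The empirical measure $\pi^N=\pi^N(\eta)$ is defined by
\begin{equation*}
\ip{\pi^N}{H}=\frac1N\sum_{x\in I_N}\eta(x)H(\tfrac xN),\qquad H\in C[0,1],
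\end{equation*}
and $\pi^N_t=\pi^N(\eta_t)$.

\subsection{Hydrostatic Limit}

\begin{definition}
Probability measures $\mu_N$ on $\Omega_N$ are \emph{associated} to a measurable profile $\gamma:[0,1]\to[0,1]$ if $\ip{\pi^N}{H}\to\ip{\gamma}{H}$ in $\mu_N$-probability for every $H\in C[0,1]$.
\end{definition}

\begin{theorem}[Hydrostatic Limit]\label{t1}
The invariant measures $\mu_N$ of $N^2L_N$ are associated to the profile
\begin{equation*}
\bar\rho(u)=\frac{\alpha+\beta}{2}+\sigma\Big(u-\frac12\Big),\qquad
\sigma=\begin{cases}
\beta-\alpha, & \text{if }\theta<1,\\
\frac{c(\beta-\alpha)}{2+c}, & \text{if }\theta=1,\\
0, & \text{if }\theta>1.
\end{cases}
\end{equation*}
\end{theorem}

Note that $\bar\rho$ is affine, takes values in $[0,1]$ and satisfies \eqref{bc}.

\subsection{Hydrodynamic Limit}
Write $\Delta=\partial_u^2$, and let $\cH^1$ be the Sobolev space of functions in $L^2$ with weak derivative in $L^2$. Boundary values of elements of $\cH^1$ are those of the continuous representative. A \emph{test function} is a function $H\in C^{1,2}([0,T]\times[0,1])$, required to vanish at $u=0$ and $u=1$ when $\theta<1$. Subscripts $s,t$ indicate time. For $g\in\cH^1$ and $G\in C^2[0,1]$ put
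\begin{equation*}
B(g,G)=\begin{cases}
\alpha G'(0)-\beta G'(1), & \text{if }\theta<1,\\[2pt]
g(0)G'(0)-g(1)G'(1)+b\,G(0)(\alpha-g(0))+b\,G(1)(\beta-g(1)), & \text{if }\theta\ge1.
\end{cases}
\end{equation*}
The following definition collects the three notions of solution used in \cite{BMNS}.

\begin{definition}
A bounded function $\rho:[0,T]\times[0,1]\to\RR$ is a \emph{weak solution} of the heat equation with boundary conditions \eqref{bc} and initial profile $\gamma$ if $\rho\in L^2(0,T;\cH^1)$ and
\begin{equation}\label{weak}
\ip{\rho_t}{H_t}-\ip{\gamma}{H_0}=\int_0^t\Big\{\ip{\rho_s}{(\partial_s+\Delta)H_s}+B(\rho_s,H_s)\Big\}\,ds
\end{equation}
for all $t\in[0,T]$ and all test functions $H$. Two solutions are identified if they define the same element of $L^2$ at every time.
\end{definition}

\begin{theorem}[Hydrodynamic Limit]\label{t2}
Let $\mu_N$ be associated to a measurable profile $\gamma:[0,1]\to[0,1]$. There is exactly one weak solution $\rho$ with initial profile $\gamma$, and for all $H\in C[0,1]$ and $\delta>0$,
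\begin{equation}\label{conv}
\lim_{N\to\infty}\PP_{\mu_N}\Big[\sup_{0\le t\le T}\big|\ip{\pi^N_t}{H}-\ip{\rho_t}{H}\big|>\delta\Big]=0.
\end{equation}
\end{theorem}

Let $\cM$ be the space of positive measures on $[0,1]$ of mass at most $1$, with the weak topology. Let $\QQ_N$ be the law of $(\pi^N_t)_{t\le T}$ on the Skorohod space $D_{\cM}[0,T]$, and let $\QQ_*$ be the point mass at the path $t\mapsto\rho_t(u)\,du$.

\begin{proposition}\label{path}
Under the hypotheses of Theorem~\ref{t2}, $\QQ_N$ converges weakly to $\QQ_*$.
\end{proposition}

\section{Proof of Theorem \ref{t1}}\label{s3}

We state two lemmas, deduce the theorem from them, and then prove them.

View a function $f$ on $[0,1]$ as the vector with entries $f_x=f(x/N)$, and a configuration as the vector with entries $\eta(x)$. For vectors $f,g$ define
\begin{equation*}
\ip{g}{f}_N=\frac1N\sum_{x\in I_N}g_xf_x,\qquad
\cE_N(g,f)=N\sum_{x=1}^{N-2}(g_{x+1}-g_x)(f_{x+1}-f_x)+b_N\big(g_1f_1+g_{N-1}f_{N-1}\big).
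\end{equation*}
In all three regimes, the homogeneous version of \eqref{bc} reads
\begin{equation}\label{hom}
(1-p)f'(0)=pf(0),\qquad (1-p)f'(1)=-pf(1).
\end{equation}
We use the Sturm--Liouville theorem in the following form \cite[Chapter 5]{Te}.
\begin{quote}
\emph{For $p\in[0,1]$, the problem $\Delta f=-\lambda f$ with boundary conditions \eqref{hom} has simple eigenvalues $\lambda_0<\lambda_1<\cdots$. An eigenfunction for $\lambda_k$ has exactly $k$ zeros in $(0,1)$, and the eigenfunctions form an orthogonal basis of $L^2$.}
\end{quote}
The first lemma approximates each eigenfunction by an exact eigenvector of $\cE_N$.

\begin{lemma}\label{modes}
For each $k\ge0$ we have $\lambda_k\ge0$, and there is an eigenfunction $\phi_k$ for $\lambda_k$ with the following property. For all large $N$ there are $\lambda_k^N>0$ and $\phi_k^N:[0,1]\to[-1,1]$ such that
\begin{equation}\label{eig}
\cE_N(g,\phi_k^N)=\lambda_k^N\ip{g}{\phi_k^N}_N\qquad\text{for all }g\in\RR^{I_N}.
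\end{equation}
Moreover, $\lambda_k^N\to\lambda_k$ and $\phi_k^N\to\phi_k$ uniformly on $[0,1]$ as $N\to\infty$.
\end{lemma}

Our observables are
\begin{equation*}
X_k^N(\eta)=\ip{\eta-\bar\rho^N}{\phi_k^N}_N,\qquad\text{where}\quad
\bar\rho^N(u)=\frac{\alpha+\beta}2+\sigma_N\Big(u-\frac12\Big),\quad
\sigma_N=\frac{b_N(\beta-\alpha)}{2+b_N(1-2/N)}.
\end{equation*}
Since $\sigma_N\to\sigma$ and $\phi_k^N\to\phi_k$ uniformly, convergence of Riemann sums gives, for each $k$,
\begin{equation}\label{close}
\varepsilon_k^N:=\max_{\eta\in\Omega_N}\Big|X_k^N(\eta)-\big(\ip{\pi^N}{\phi_k}-\ip{\bar\rho}{\phi_k}\big)\Big|\ \longrightarrow\ 0.
\end{equation}
The second lemma is all we need to know about the dynamics.

\begin{lemma}\label{gen}
With $X=X_k^N$ and $\lambda=\lambda_k^N$,
\begin{equation}\label{key}
N^2L_NX=-\lambda X,\qquad N^2L_NX^2\le-2\lambda X^2+\frac\lambda N.
\end{equation}
\end{lemma}

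\begin{proof}[Proof of Theorem \ref{t1}]
Integrate the inequality in \eqref{key} against the invariant measure. The left side gives zero, and dividing by $\lambda>0$ leaves
\begin{equation*}
\int (X_k^N)^2\,d\mu_N\le\frac1{2N}.
\end{equation*}
By \eqref{close}, $\ip{\pi^N}{G}\to\ip{\bar\rho}{G}$ in probability for $G=\phi_k$, and hence for every finite linear combination $G$ of the $\phi_k$.

Now let $H\in C[0,1]$. For every configuration and every $g\in L^2$ with $\|g\|\le2$,
\begin{equation}\label{dense}
\big|\ip{\pi^N}{H}-\ip gH\big|\le\big|\ip{\pi^N}{G}-\ip gG\big|+\frac1N\sum_{x\in I_N}|H-G|(\tfrac xN)+2\|H-G\|.
\end{equation}
The last two terms are deterministic, and their sum has a limit at most $3\|H-G\|$. Since the $\phi_k$ form a basis of $L^2$, we may choose $G$ to make this as small as we like. Taking $g=\bar\rho$ finishes the proof.
\end{proof}

Both lemmas rest on summation by parts. For $f:[0,1]\to\RR$ and $x\in I_N$ let $(\Delta_Nf)_x=N^2(f_{x+1}+f_{x-1}-2f_x)$. Then, for every $g\in\RR^{I_N}$,
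\begin{equation}\label{sbp}
\cE_N(g,f)=-\ip{g}{\Delta_Nf}_N+g_1\,D_N^-f+g_{N-1}\,D_N^+f,
\end{equation}
where
\begin{equation*}
D_N^-f=b_Nf_1-N(f_1-f_0),\qquad D_N^+f=b_Nf_{N-1}-N(f_{N-1}-f_N).
\end{equation*}

\begin{proof}[Proof of Lemma \ref{modes}]
Fix $k$. For $\tau\in[0,2]$ let
\begin{equation*}
\psi_\tau(u)=\cos(\omega_\tau u-\tau),\qquad\omega_\tau=k\pi+2\tau.
\end{equation*}
Then $\Delta\psi_\tau=-\omega_\tau^2\psi_\tau$ and $\Delta_N\psi_\tau=-4N^2\sin^2(\omega_\tau/2N)\,\psi_\tau$. Also $\psi_\tau(1-u)=(-1)^k\psi_\tau(u)$, so a boundary condition at the left end implies the corresponding one at the right end. Consequently $\psi_\tau$ satisfies \eqref{hom} when $\tau$ is a zero of
\begin{equation*}
F(\tau)=(1-p)\psi_\tau'(0)-p\,\psi_\tau(0)=(1-p)(k\pi+2\tau)\sin\tau-p\cos\tau,
\end{equation*}
and $D_N^-\psi_\tau=D_N^+\psi_\tau=0$ when $\tau$ is a zero of
\begin{equation*}
F_N(\tau)=-\frac{D_N^-\psi_\tau}{1+b_N}=(1-p_N)\,N\big[\psi_\tau(\tfrac1N)-\psi_\tau(0)\big]-p_N\,\psi_\tau(\tfrac1N).
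\end{equation*}

On $[0,\pi/2]$ the function $F$ increases strictly from $F(0)\le0$ to $F(\pi/2)\ge0$, and on $(\pi/2,2]$ it is positive. So $F$ has exactly one zero $\tau_*$ in $[0,2]$, and $\tau_*\le\pi/2$. Put $\phi_k=\psi_{\tau_*}$. As $u$ runs over $(0,1)$, the argument of the cosine runs over $(-\tau_*,k\pi+\tau_*)$, so $\phi_k$ has exactly $k$ zeros there. It is therefore an eigenfunction for $\lambda_k$, and $\lambda_k=\omega_{\tau_*}^2\ge0$.

By Taylor's formula, $F_N\to F$ uniformly on $[0,2]$. In particular $F_N(2)>0$ for large $N$. On the other hand, since $p_N>0$,
\begin{equation*}
F_N(0)=(1-p_N)N\big[\cos(k\pi/N)-1\big]-p_N\cos(k\pi/N)<0\qquad\text{for }N>2k.
\end{equation*}
Thus, for large $N$, we may pick a zero $\tau_N\in(0,2)$ of $F_N$. Every accumulation point of $(\tau_N)$ is a zero of $F$, so $\tau_N\to\tau_*$. Put
\begin{equation*}
\phi_k^N=\psi_{\tau_N},\qquad\lambda_k^N=4N^2\sin^2(\omega_{\tau_N}/2N).
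\end{equation*}
Then \eqref{eig} follows from \eqref{sbp}, and $\lambda_k^N>0$ because $0<\omega_{\tau_N}<2\pi N$. Both convergences follow from $\tau_N\to\tau_*$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gen}]
Write $f=\phi_k^N$. A swap across the bond $(x,x+1)$ occurs at rate $N^2$ and changes $X$ by
\begin{equation*}
-\tfrac1N\big(\eta(x+1)-\eta(x)\big)(f_{x+1}-f_x).
\end{equation*}
A flip at site $1$ occurs at rate $Nb_Nr_\alpha(\eta)\le Nb_N$ and changes $X$ by $\frac1N(1-2\eta(1))f_1$. Note that $r_\alpha(\eta)(1-2\eta(1))=\alpha-\eta(1)$. The same holds at site $N-1$, with $\beta$ in place of $\alpha$. Summing rate times increment over all transitions gives
\begin{equation*}
N^2L_NX=-\cE_N(\eta,f)+b_N(\alpha f_1+\beta f_{N-1}).
\end{equation*}
We have $\Delta_N\bar\rho^N=0$, and the slope $\sigma_N$ was chosen so that $D_N^-\bar\rho^N=b_N\alpha$ and $D_N^+\bar\rho^N=b_N\beta$. By \eqref{sbp}, the last term above equals $\cE_N(f,\bar\rho^N)$. Hence \eqref{eig} gives
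\begin{equation*}
N^2L_NX=-\cE_N(\eta-\bar\rho^N,f)=-\lambda X.
\end{equation*}
Summing rate times squared increment, and using \eqref{eig} again, gives
\begin{equation*}
N^2\big(L_NX^2-2XL_NX\big)\le\sum_{x=1}^{N-2}(f_{x+1}-f_x)^2+\frac{b_N}N\big(f_1^2+f_{N-1}^2\big)
=\frac{\cE_N(f,f)}N=\frac{\lambda\ip ff_N}N\le\frac\lambda N.
\end{equation*}
These two displays prove \eqref{key}.
\end{proof}

\section{Convergence of the Empirical Measure}\label{s4}

From now on $\mu_N$ is associated to $\gamma$. Expand $\gamma-\bar\rho=\sum_ka_k\phi_k$ in $L^2$ and define
\begin{equation}\label{series}
\rho_t=\bar\rho+\sum_{k\ge0}a_ke^{-\lambda_kt}\phi_k,\qquad t\in[0,T].
\end{equation}
By orthogonality the series converges in $L^2$, uniformly in $t$, and $\|\rho_t\|\le\|\bar\rho\|+\|\gamma-\bar\rho\|\le2$.

\begin{proposition}\label{p-conv}
The limit \eqref{conv} holds for the profile \eqref{series}.
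\end{proposition}

\begin{proof}
Fix $k$, and write $X=X_k^N$ and $\lambda=\lambda_k^N$. By the identity in \eqref{key} and Dynkin's formula,
\begin{equation*}
M_t=e^{\lambda t}X(\eta_t)-X(\eta_0)
\end{equation*}
is a martingale starting at zero. By the inequality in \eqref{key},
\begin{equation*}
\EE_{\mu_N}[M_T^2]=\EE_{\mu_N}\big[e^{2\lambda T}X(\eta_T)^2-X(\eta_0)^2\big]
=\int_0^Te^{2\lambda s}\,\EE_{\mu_N}\big[(2\lambda X^2+N^2L_NX^2)(\eta_s)\big]\,ds\le\frac{e^{2\lambda T}}{2N}.
\end{equation*}
Since $\lambda_k^N$ is bounded in $N$, Doob's inequality shows that $\sup_{t\le T}|M_t|\to0$ in probability.

Let $y=\ip{\gamma-\bar\rho}{\phi_k}$. By \eqref{close} and the hypothesis on $\mu_N$, we have $X(\eta_0)\to y$ in probability. Now compare
\begin{equation*}
X(\eta_t)=e^{-\lambda t}\big(X(\eta_0)+M_t\big)\qquad\text{with}\qquad\ip{\rho_t-\bar\rho}{\phi_k}=e^{-\lambda_kt}y.
\end{equation*}
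Using \eqref{close} once more,
\begin{equation*}
\sup_{t\le T}\big|\ip{\pi_t^N}{\phi_k}-\ip{\rho_t}{\phi_k}\big|
\le\varepsilon_k^N+\sup_{t\le T}|M_t|+|X(\eta_0)-y|+T|y|\,|\lambda_k^N-\lambda_k|,
\end{equation*}
and each term on the right tends to zero in probability. This proves \eqref{conv} for finite linear combinations of the $\phi_k$. Inequality \eqref{dense}, applied with $\eta=\eta_t$ and $g=\rho_t$, extends it to every $H\in C[0,1]$.
\end{proof}

\section{Characterization of the Limit}\label{s5}

\begin{proposition}\label{p-weak}
The profile \eqref{series} takes values in $[0,1]$ and is a weak solution with initial profile $\gamma$.
\end{proposition}

\begin{proof}
For continuous $H\ge0$ we have $0\le\ip{\pi_t^N}{H}\le\frac1N\sum_{x\in I_N}H(x/N)$. By Proposition~\ref{p-conv}, it follows that $0\le\ip{\rho_t}{H}\le\int_0^1H\,du$. So, for every $t$, $0\le\rho_t\le1$ almost everywhere, and we take a version with values in $[0,1]$.

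Let $\rho^{(m)}$ be \eqref{series} with the sum restricted to $k\le m$. It is a smooth solution of the heat equation and satisfies \eqref{bc}. For a test function $H$, two integrations by parts and \eqref{bc} give
\begin{equation*}
\ip{\Delta\rho_s^{(m)}}{H_s}=\ip{\rho_s^{(m)}}{\Delta H_s}+B(\rho_s^{(m)},H_s).
\end{equation*}
Therefore $\rho^{(m)}$ satisfies \eqref{weak} with $\rho_0^{(m)}$ in place of $\gamma$.

The difference $w=\rho^{(m)}-\rho^{(n)}$ solves the heat equation with the conditions \eqref{hom}. These imply $[w_s\,\partial_uw_s]_{u=0}^{u=1}\le0$, so $\frac d{ds}\|w_s\|^2\le-2\|\partial_uw_s\|^2$. Hence
\begin{equation*}
\|w_t\|^2+2\int_0^t\|\partial_uw_s\|^2\,ds\le\|w_0\|^2,\qquad t\le T.
\end{equation*}
As $\rho_0^{(m)}\to\gamma$ in $L^2$, the sequence $\rho^{(m)}$ is Cauchy in $C([0,T];L^2)$ and in $L^2(0,T;\cH^1)$. It thus converges to $\rho$ in both spaces. Evaluation at $0$ and at $1$ is continuous on $\cH^1$, so every term of \eqref{weak} passes to the limit.
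\end{proof}

\section{Uniqueness}\label{s6}

\begin{proposition}\label{p-uniq}
There is at most one weak solution with a given initial profile.
\end{proposition}

\begin{proof}
By \eqref{hom}, $\phi_k$ is a test function, and $B(g,\phi_k)$ does not depend on $g$. Indeed, when $\theta\ge1$ the coefficients of $g(0)$ and $g(1)$ are $\phi_k'(0)-b\phi_k(0)=0$ and $-\phi_k'(1)-b\phi_k(1)=0$. If $\rho$ and $\tilde\rho$ are weak solutions, \eqref{weak} then shows that the bounded function $z(t)=\ip{\rho_t-\tilde\rho_t}{\phi_k}$ satisfies
\begin{equation*}
z(t)=-\lambda_k\int_0^tz(s)\,ds.
\end{equation*}
So $z\equiv0$. This holds for every $k$, and therefore $\rho_t=\tilde\rho_t$ in $L^2$ for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} and Proposition \ref{path}]
Propositions \ref{p-conv}, \ref{p-weak} and \ref{p-uniq} together give the theorem. For the proposition, take a dense sequence $(H_j)_{j\ge1}$ in $C[0,1]$ and metrize $\cM$ by
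\begin{equation*}
d(\nu,\nu')=\sum_{j\ge1}2^{-j}\min\big\{1,|\ip{\nu}{H_j}-\ip{\nu'}{H_j}|\big\}.
\end{equation*}
The path $t\mapsto\rho_t(u)\,du$ is continuous in $\cM$, and \eqref{conv} gives $\sup_{t\le T}d(\pi_t^N,\rho_t\,du)\to0$ in probability. Uniform convergence implies convergence in the Skorohod topology, so $\QQ_N\to\QQ_*$.
\end{proof}

\begin{remark}
The proofs use only that $b_N>0$ and that $b_N$ converges in $[0,\infty]$. Both theorems therefore hold for any such sequence of boundary rates $b_N/N$. The limits $\infty$, $c\in(0,\infty)$ and $0$ give the Dirichlet, Robin and Neumann conditions respectively.
\end{remark}

\end{document}
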